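\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand\size[1]{\left|{#1}\right|}
\newcommand\Setx[1]{\left\{{#1}\right\}}
\newcommand{\sm}{\setminus}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\face}[2]{\langle #1,#2\rangle}
\newcommand{\cube}[1]{\square^{#1}}
\newcommand{\KK}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\UU}{\mathsf U}
\newcommand{\XX}{\mathsf X}
\newcommand{\YY}{\mathsf Y}

\title{\textbf{Homomorphisms between Kneser graphs\\
of equal chromatic number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Results of Schrijver and of Kaiser and Stehl\'{\i}k show that many
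  vertices and edges can be deleted from a Kneser graph without
  lowering its chromatic number $t$. We prove that for $t\geq 3$,
  nothing can be deleted if the graph is still to receive a
  homomorphism from some $t$-chromatic Kneser graph. In fact, every
  homomorphism between two different $t$-chromatic Kneser graphs
  restricts to the natural projection from the bipartite double cover
  of its target. This extends Chen's alternative Kneser colouring
  theorem from colourings to multicolourings. The proof applies to
  all set systems of colourability defect $t$, and shows that
  non-bipartite Kneser graphs are edge-critical for Dol'nikov's bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For integers $k\geq 1$ and $n\geq 2k$, the vertices of the
\emph{Kneser graph} $KG(n,k)$ are the $k$-subsets of
$[n]=\Setx{1,\dots,n}$, two of them being adjacent when they are
disjoint. By a theorem of Lov\'asz~\cite{Lov78}, this graph has
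chromatic number $n-2k+2$.

A series of results shows how little of the graph is needed to force
this number of colours. Schrijver~\cite{Sch78} reduced $KG(n,k)$ to a
vertex-critical graph $SG(n,k)$. Kaiser and Stehl\'{\i}k found in
$SG(n,k)$ a spanning quadrangulation $QG(n,k)$ of a projective
space~\cite{KS15,KS17}, and later an edge-critical spanning
subgraph~\cite{KS20,KS22}. All these graphs are $(n-2k+2)$-chromatic.

In this paper we identify what is lost in such a reduction, and show
that it is lost as soon as a single edge is deleted. This will follow
from a structure theorem for homomorphisms between Kneser graphs. A
homomorphism to $KG(N,m)$ is the same as an $m$-fold colouring with
$N$ colours. Stahl~\cite{Sta76} constructed a homomorphism from
$KG(n,k)$ to $KG(n-2,k-1)$, so the Kneser graphs of a given chromatic
number $t$ form a chain
\begin{equation*}
  \cdots\to KG(t+4,3)\to KG(t+2,2)\to KG(t,1)=K_t.
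\end{equation*}
We prove that an arbitrary homomorphism between two members of this
chain has a completely rigid part.

Call a pair $(S,T)$ of disjoint subsets of a linearly ordered set
\emph{alternating} if the elements of $S\cup T$, read in increasing
order, belong to $S,T,S,T,\dots$ in turn. This includes the pair
$(\emptyset,\emptyset)$.

\begin{theorem}\label{t:main}
  Let $\varphi$ be a homomorphism from $KG(n,k)$ to $KG(N,m)$, where
  $n-2k=N-2m\geq 1$. Then $[n]$ can be partitioned into sets $S,M,T$,
  with $\size S=\size T=k-m$, in such a way that for some bijection
  $\pi:\,M\to[N]$,
  \begin{equation*}
    \varphi(S\cup X)=\varphi(T\cup X)=\pi(X)
    \qquad\text{for every $m$-subset $X$ of $M$.}
  \end{equation*}
  There are at least $\binom{2k-2m}{k-m}$ such pairs $(S,T)$, and an
  odd number of them are alternating. In particular, $\varphi$ is
  surjective on vertices and on edges.
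\end{theorem}

For $m<k$, the sets $S\cup X$ and $T\cup X$ induce a copy of the
bipartite double cover of $KG(N,m)$, on which $\varphi$ acts as the
covering map.

The existence of the partition is known at the two ends of the range
$1\leq m\leq k$. For $m=1$, it is the alternative Kneser colouring
theorem of Chen~\cite{Che11} (see also~\cite{CLZ13}), which settled
the conjecture of Johnson, Holroyd and Stahl~\cite{JHS97} on the
circular chromatic number of Kneser graphs. For $m=k$, it says that
each endomorphism of $KG(n,k)$ comes from a permutation of $[n]$, a
classical consequence of the Erd\H{o}s--Ko--Rado theorem
(see~\cite[Chapter~7]{GR01}). Our proof uses neither result. A
similar surjectivity property was conjectured for projective cubes by
Beaudou, Naserasr and Tardif~\cite{BNT15}.

Theorem~\ref{t:main} is a special case of a result on arbitrary set
systems. Let $H$ be a hypergraph with a finite vertex set $V$ and
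nonempty hyperedges. The graph $KG(H)$ has the hyperedges as its
vertices, with disjoint ones adjacent. Every graph can be represented
in this form in many ways~\cite{MZ04}. The \emph{colourability defect}
$\cd(H)$ is the minimum of $\size{V\sm(S\cup T)}$ over all disjoint
sets $S,T\subseteq V$, neither of which contains a hyperedge.
Dol'nikov~\cite{Dol88} proved that $\chi(KG(H))\geq\cd(H)$. The
complete $k$-uniform hypergraph on $[n]$ has defect $n-2k+2$, so this
bound includes the theorem of Lov\'asz.

Given a homomorphism $\varphi$ from $KG(H)$ to $KG(N,m)$, we say that
a pair $(S,T)$ of disjoint subsets of $V$ is \emph{standard} if there
is a bijection $\pi$ from $M=V\sm(S\cup T)$ to $[N]$ such that for
every $m$-subset $X$ of $M$, each of the sets $S\cup X$ and $T\cup X$
contains a hyperedge $e$ with $\varphi(e)=\pi(X)$.

\begin{theorem}\label{t:general}
  Let $\varphi$ be a homomorphism from $KG(H)$ to $KG(N,m)$, where
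  $\cd(H)\geq N-2m+2\geq 3$. For any linear order on $V$, the number
  of alternating standard pairs is odd. In particular, $\varphi$ is
  surjective on vertices and on edges.
\end{theorem}

\begin{corollary}\label{cor:critical}
  Let $G$ be a proper subgraph of $KG(n,k)$, where $n>2k$. If $KG(H)$
  has a homomorphism to $G$, then $\cd(H)\leq n-2k+1$.
\end{corollary}

Thus, if the chromatic number is replaced by Dol'nikov's bound,
maximised over all representations, then the Kneser graph itself is
edge-critical. For $k\geq 2$ and $n>2k$, the bound is well known to be
weak for the usual representation of $SG(n,k)$ by stable
sets~\cite{MZ04}. By Corollary~\ref{cor:critical}, no other
representation of $SG(n,k)$ or $QG(n,k)$ makes it tight, and no
Kneser graph of the same chromatic number maps to either graph.
Conversely, the inclusion of $QG(n,k)$ in $KG(n,k)$ shows that the
assumption on $\cd(H)$ in Theorem~\ref{t:general} cannot be relaxed to
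the usual topological bounds. The case $N=2m\geq 4$ must be excluded
as well, since a perfect matching maps to a single edge.

The main open question on homomorphisms between Kneser graphs is
Stahl's conjecture~\cite{Sta76}, which predicts exactly when they
exist. We do not prove any new case of it. Our results concern the
structure of the homomorphisms in a range where their existence is
already understood.

To prove Theorem~\ref{t:general}, we turn $\varphi$ into a chain map
between cubes that sends each face to a single face or to zero. The
necessary facts on chains are collected in Section~\ref{sec:top}. In
Section~\ref{sec:combin}, we study the faces on which $\varphi$
behaves like a bijection of coordinates. The properties of the chain
map are stated as Theorem~\ref{t:chain} and proved in
Section~\ref{sec:construction}, which ends with the derivation of
Theorems~\ref{t:main} and~\ref{t:general}. Two problems are posed in
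Section~\ref{sec:conclusion}.

Several ingredients come from earlier work. The alternating chains are
those of Fan~\cite{Fan52}, and the Borsuk--Ulam theorem is used in the
homological form of Walker~\cite{Wal83}. For $m=1$, Chen's theorem was
extended to set systems by Alishahi, Hajiabolhassan and
Meunier~\cite{AHM17}. A chain map on the cube that discards degenerate
images was used by Wu and Yang~\cite{WY26} to prove Norine's
conjecture, and Alipour and Jafari~\cite{AJ26} analyse colourings of
generalised Kneser graphs by testing them on small generating cycles.
The new step is Lemma~\ref{l:cancel}, which carries rigidity from each
dimension to the next.

\section{Topological preliminaries}
\label{sec:top}

We need only elementary homology, always with coefficients modulo $2$.
Background can be found in Matou\v{s}ek~\cite{Mat03} and
Munkres~\cite{Mun84}. We abbreviate $S\cup\Setx x$ to $S+x$ and
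$S\sm\Setx x$ to $S-x$.

For a finite set $V$, let $\cube V$ be the cube $[-1,1]^V$, viewed as
a cell complex. Its faces correspond to the ordered pairs of disjoint
sets $S,T\subseteq V$: the face $\face ST$ consists of the points
whose coordinates equal $1$ on $S$ and $-1$ on $T$. The set
$M=V\sm(S\cup T)$ is the \emph{free set} of this face, and $\size M$
is its dimension. For $x\in M$, we call $\face{S+x}T$ a \emph{left
facet} and $\face S{T+x}$ a \emph{right facet} of $\face ST$. The
boundary operator is given by
\begin{equation*}
  \partial\face ST=\sum_{x\in M}
  \bigl(\face{S+x}T+\face S{T+x}\bigr).
\end{equation*}
The space of $i$-chains of a subcomplex $\KK$ is denoted by
$C_i(\KK)$. A $0$-chain is \emph{odd} if it consists of an odd number
of vertices.

The antipodal map $\tau$ exchanges $\face ST$ with $\face TS$. It
commutes with $\partial$, and the only face it fixes is the whole cube
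$\face\emptyset\emptyset$. A subcomplex is \emph{symmetric} if it is
invariant under $\tau$. We write $\theta=1+\tau$.

Let $\KK$ and $\LL$ be subcomplexes of two cubes. A \emph{carrier}
$\Gamma$ assigns to each face $F$ of $\KK$ a face $\Gamma(F)$ of
$\LL$, so that $G\subseteq F$ implies $\Gamma(G)\subseteq\Gamma(F)$. A
chain map from $\KK$ to $\LL$ is \emph{carried} by $\Gamma$ if it
sends each vertex to an odd chain, and each face $F$ to a sum of faces
contained in $\Gamma(F)$. The next lemma is a special case of the
acyclic carrier theorem (see~\cite[\S13]{Mun84}).

\begin{lemma}\label{l:carrier}
  Let $\Gamma$ be a carrier from $\KK$ to $\LL$.
  \begin{enumerate}[label=(\roman*)]
  \item If $\KK$ and $\LL$ are symmetric, $\tau$ fixes no face of
    $\KK$, and $\Gamma$ commutes with $\tau$, then $\Gamma$ carries a
    chain map that commutes with $\tau$.
  \item If chain maps $f$ and $f'$ are both carried by $\Gamma$, then
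    $f(z)+f'(z)$ is a boundary in $\LL$ for every cycle $z$ of $\KK$.
  \end{enumerate}
\end{lemma}

Both the map in (i) and the chain homotopy behind (ii) are built by
induction on the dimension, using the acyclicity of the faces
$\Gamma(F)$. In (i), one makes a choice for one face of each antipodal
pair and extends it by symmetry.

A \emph{ladder} of length $r$ in a symmetric complex $\KK$ is a
sequence of chains $c_i\in C_i(\KK)$, $0\leq i\leq r$, such that $c_0$
is odd and $\partial c_i=\theta c_{i-1}$ for $1\leq i\leq r$. We also
allow infinite ladders. The following example is the combinatorial
core of Fan's lemma~\cite{Fan52}.

\begin{lemma}\label{l:fan}
  Let $V$ be linearly ordered, and let $c_i$ be the sum of the
  $i$-dimensional faces $\face ST$ of $\cube V$ for which $(S,T)$ is
  alternating. Then $c_0,c_1,\dots$ is an infinite ladder in
  $\cube V$.
\end{lemma}
\begin{proof}
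  The chain $c_0$ is a single vertex. For $i>\size V$, both
  $\partial c_i$ and $\theta c_{i-1}$ vanish. Let
  $1\leq i\leq\size V$, and consider a face $\face ST$ of dimension
  $i-1$. Read $S\cup T$ in increasing order, writing $+$ for the
  elements of $S$ and $-$ for those of $T$. The coefficient of the
  face in $\partial c_i$ counts the letters of this nonempty word
  whose deletion leaves a (possibly empty) word of the form
  ${+}{-}{+}{-}\cdots$. If no two consecutive letters are equal, there
  is exactly one such letter, namely the last or the first. If two
  consecutive letters are equal, then one of these two has to be
  deleted, and both choices give the same word, so the count is $0$ or
  $2$. Hence $\partial c_i=c_{i-1}+\tau c_{i-1}$.
\end{proof}

\begin{lemma}\label{l:descent}
  Let $E$ be a chain complex with an involution $\tau$ commuting with
  $\partial$. Assume that each $E_i$ has a basis permuted by $\tau$
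  without fixed elements, and that $E_i=0$ for large $i$. If chains
  $g_i\in E_i$ satisfy $\partial g_{i+1}=\theta g_i$ for all
  $i\geq s$, then $g_s\in\partial E_{s+1}+\theta E_s$.
\end{lemma}
\begin{proof}
  By the assumption on the bases, the kernel of $\theta$ equals its
  image. We prove $g_i\in\partial E_{i+1}+\theta E_i$ by downward
  induction on $i$, the claim being trivial for large $i$. If
  $g_{i+1}=\partial h'+\theta h$, then
  $\theta g_i=\partial g_{i+1}=\theta\partial h$. Therefore
  $g_i+\partial h$ lies in the kernel of $\theta$, and so in
  $\theta E_i$.
\end{proof}

For a hypergraph $H$ on $V$, let $\XX(H)$ be the subcomplex of
$\cube V$ formed by the faces $\face ST$ such that $S$ or $T$ contains
a hyperedge. It is symmetric, it does not contain
$\face\emptyset\emptyset$, and it contains all faces of dimension less
than $\cd(H)$. For the complete $m$-uniform hypergraph on $[N]$, we
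denote this complex by $\YY(N,m)$. Thus, $\face PQ$ belongs to
$\YY(N,m)$ if and only if $\size P\geq m$ or $\size Q\geq m$.

Let $\varphi$ be a homomorphism from $KG(H)$ to $KG(N,m)$. For
$S\subseteq V$, let $\varphi[S]$ be the union of the sets $\varphi(e)$
over all hyperedges $e\subseteq S$. If $S$ and $T$ are disjoint, then
so are $\varphi[S]$ and $\varphi[T]$. Consequently,
\begin{equation}\label{eq:carrier}
  \Gamma\face ST=\face{\varphi[S]}{\varphi[T]}
\end{equation}
defines a carrier from $\XX(H)$ to $\YY(N,m)$, and
Lemma~\ref{l:carrier}(i) applies to it.

\begin{lemma}\label{l:bu}
  Let $N\geq 2m$ and $t=N-2m+2$. There is no ladder of length $t$ in
  $\YY(N,m)$.
\end{lemma}
\begin{proof}
  Assigning to each $m$-set $X$ the colour $\min(X\cup\Setx t)$, we
  obtain a homomorphism from $KG(N,m)$ to $KG(t,1)$. The associated
  chain map would take a ladder of length $t$ in $\YY(N,m)$ to a
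  ladder $g_0,\dots,g_t$ in $\YY(t,1)$, the boundary of the
  $t$-dimensional cube. Here $g_t=0$, so the ladder can be continued
  by zeros. By Lemma~\ref{l:descent}, $g_0$ has the form
  $\partial h'+\theta h$, and such a chain is not odd.
\end{proof}

\section{Combinatorial preliminaries}
\label{sec:combin}

From now on, we fix integers $m\geq 1$ and $t\geq 3$, and we set
$N=2m+t-2$. We also fix a hypergraph $H$ on $V$ with $\cd(H)\geq t$,
and a homomorphism $\varphi$ from $KG(H)$ to $KG(N,m)$. We write $\XX$
for $\XX(H)$ and $\YY$ for $\YY(N,m)$.

A face $\face PQ$ of $\cube{[N]}$ is \emph{inner} if it does not
belong to $\YY$. Its \emph{type} is the pair of positive integers
\begin{equation*}
  (a,b)=(m-\size P,\;m-\size Q),
\end{equation*}
and its dimension is $a+b+t-2$. In particular, every inner face has
dimension at least $t$.

Let $F=\face ST$ be a face of $\cube V$ with free set $M$. We say that
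$F$ is \emph{flat} if there are an inner face $\face PQ$, say of type
$(a,b)$, and a bijection $\pi:\,M\to[N]\sm(P\cup Q)$ with the
following properties:
\begin{enumerate}[label=(F\arabic*)]
\item\label{i:left} For every $a$-subset $X$ of $M$, the set $S\cup X$
  contains a hyperedge $e$ with $\varphi(e)=P\cup\pi(X)$.
\item\label{i:right} For every $b$-subset $Y$ of $M$, the set
  $T\cup Y$ contains a hyperedge $e$ with $\varphi(e)=Q\cup\pi(Y)$.
\end{enumerate}
Since $t\geq 3$, a flat face satisfies
\begin{equation}\label{eq:room}
  \size M\geq a+b+1.
\end{equation}
The definition is symmetric under $\tau$, so each statement below has
a mirror image with left and right interchanged. We will use both
versions.

\begin{lemma}\label{l:unique}
  Let $F$ be flat, with the above notation. If $X\subseteq M$,
  $\size X\leq a$, and $e$ is a hyperedge contained in $S\cup X$, then
  $\size X=a$ and $\varphi(e)=P\cup\pi(X)$.
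\end{lemma}
\begin{proof}
  By~\eqref{eq:room}, the set $M\sm X$ is the union of its $b$-subsets
  $Y$. For each of them, $e$ is disjoint from $T\cup Y$, so
  $\varphi(e)$ is disjoint from $Q\cup\pi(Y)$ by~\ref{i:right}. It
  follows that $\varphi(e)\subseteq P\cup\pi(X)$. The left hand side
  has $m$ elements and the right hand side has $m-a+\size X$.
\end{proof}

\begin{observation}\label{obs:recover}
  Let $\size W>a\geq 1$, and let $\pi$ be an injection from $W$ to
  $[N]\sm P$. Then $P$ and $\pi$ are determined by the mapping
  $X\mapsto P\cup\pi(X)$ on the $a$-subsets of $W$.
\end{observation}

Indeed, $P$ is the intersection of all values of the mapping, and
$P+\pi(x)$ is the intersection of its values on the sets containing
$x$.

Lemma~\ref{l:unique} shows that a flat face does not belong to $\XX$,
and that $a$ is the least size of a set $X\subseteq M$ for which
$S\cup X$ contains a hyperedge. Together with
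Observation~\ref{obs:recover}, it implies that $P$, $\pi$ and $Q$ are
determined by $F$. We call $\face PQ$ the \emph{image} of $F$, and
$(a,b)$ the \emph{type} of $F$. Note that $(S,T)$ is a standard pair
precisely when $\face ST$ is flat with image
$\face\emptyset\emptyset$.

The facets of a flat face can be read off from the definition.

\begin{observation}\label{obs:facets}
  Let $\face ST$ be flat, with the above notation, and let $x\in M$.
  If $a\geq 2$, then $\face{S+x}T$ is flat with image
  $\face{P+\pi(x)}Q$. If $a=1$, then $\face{S+x}T$ belongs to $\XX$
  and $\face{P+\pi(x)}Q$ belongs to $\YY$.
\end{observation}

In the next two lemmas, we go in the opposite direction and compare
the flat facets of a face that need not be flat itself.

\begin{lemma}\label{l:same-side}
  Let $F=\face ST$ be a face of $\cube V$ that is not flat, with free
  set $M$. Let $I$ be the set of all $x\in M$ such that $\face{S+x}T$
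  is flat. These facets all have the same type, and one of the
  following holds:
  \begin{enumerate}[label=(\roman*)]
  \item $\size I\leq 1$.
  \item $\size I=2$ and the two facets have the same image.
  \item $I\neq M$, and there are disjoint sets $P,Q\subseteq[N]$ and a
    bijection $\pi:\,M\to[N]\sm(P\cup Q)$ such that for each $x\in I$,
    the image of $\face{S+x}T$ is $\face{P+\pi(x)}Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may assume that $\size I\geq 2$. For $x\in I$, let the facet
  $\face{S+x}T$ have image $\face{P_x}{Q_x}$, type $(a_x,b_x)$ and
  bijection $\pi_x$, the latter being defined on $M-x$.

  Let $x,y\in I$ be distinct and set $W=M-x-y$. By~\eqref{eq:room},
  $\size W$ exceeds both $b_x$ and $b_y$. By~\ref{i:right} and
  Lemma~\ref{l:unique}, each of $b_x$ and $b_y$ is the least size of a
  set $Y\subseteq W$ such that $T\cup Y$ contains a hyperedge. Hence
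  $b_x=b_y$, and since the facets have equal dimension, $a_x=a_y$.
  Furthermore, Lemma~\ref{l:unique} gives
  $Q_x\cup\pi_x(Y)=Q_y\cup\pi_y(Y)$ for every $b_x$-subset $Y$ of $W$.
  By Observation~\ref{obs:recover}, $Q_x=Q_y$ and $\pi_x$ agrees with
  $\pi_y$ on $W$.

  We can therefore write $(a,b)$ for the common type and $Q$ for the
  common value of the sets $Q_x$, and the mappings $\pi_x$ combine to
  a mapping $\pi:\,M\to[N]\sm Q$. It is injective on $M-x$ for each
  $x\in I$, and
  \begin{equation*}
    P_x=[N]\sm\bigl(Q\cup\pi(M-x)\bigr).
  \end{equation*}
  If $\pi(x)=\pi(y)$ for some distinct $x,y\in M$, then necessarily
  $I=\Setx{x,y}$ and $P_x=P_y$, so (ii) holds.

  Suppose that $\pi$ is injective, and let $P=[N]\sm(Q\cup\pi(M))$.
  Then $P_x=P+\pi(x)$ for $x\in I$, and $\face PQ$ is an inner face of
  type $(a+1,b)$. If we had $I=M$, then $F$ would be flat with this
  image: \ref{i:left} for an $(a+1)$-set $X$ would follow from the
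  facet given by any $x\in X$, and \ref{i:right} for a $b$-set $Y$
  from the facet given by any $x\in M\sm Y$. Thus $I\neq M$ and (iii)
  holds.
\end{proof}

\begin{lemma}\label{l:opposite}
  If a left facet $\face{S+x}T$ and a right facet $\face S{T+y}$ of a
  face $\face ST$ are flat and have the same type, then $x=y$ and the
  two facets have the same image.
\end{lemma}
\begin{proof}
  Let $(a,b)$ be the type and let $M$ be the free set of $\face ST$.
  If $x\neq y$, choose an $a$-subset $X$ of $M-y$ containing $x$.
  By~\ref{i:left} for the right facet, there is a hyperedge in
  $S\cup X=(S+x)\cup(X-x)$. As $\size{X-x}<a$, this contradicts
  Lemma~\ref{l:unique} for the left facet. Hence $x=y$.

  Let $P,Q,\pi$ be associated with the left facet and $P',Q',\pi'$
  with the right one. For any $a$-subset $X$ of $M-x$, there is a
  hyperedge $e\subseteq S\cup X$ with $\varphi(e)=P'\cup\pi'(X)$.
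  Since $e\subseteq(S+x)\cup X$, Lemma~\ref{l:unique} also gives
  $\varphi(e)=P\cup\pi(X)$. By Observation~\ref{obs:recover}, $P=P'$
  and $\pi=\pi'$, and consequently $Q=Q'$.
\end{proof}

We finish this section with a parity condition in the target cube. Let
$D$ be the relative chain complex of the pair $(\cube{[N]},\YY)$, so
that $D_i=C_i(\cube{[N]})/C_i(\YY)$. The inner faces form a basis of
$D$, and the boundary of an inner face in $D$ is the sum of its inner
facets. We have $D_i=0$ for $i<t$.

For disjoint sets $A,B\subseteq[N]$ with $1\leq\size A,\size B\leq m$,
the \emph{block} of $(A,B)$ is the set of faces
\begin{equation*}
  \face{A-p}{B-q},\qquad p\in A,\ q\in B.
\end{equation*}
They are all inner and have the same type. A chain in $D$ is
\emph{balanced} if it contains an even number of faces from each
block.

\begin{lemma}\label{l:balanced}
  Every boundary in $D_t$ is balanced. For $i>t$, every cycle in $D_i$
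  is balanced.
\end{lemma}
\begin{proof}
  If an inner face $\face PQ$ has a facet in the block of $(A,B)$,
  then $P\subsetneq A$, $Q\subsetneq B$ and
  $\size{A\sm P}+\size{B\sm Q}=3$. The number of its facets in the
  block is then $\size{A\sm P}\cdot\size{B\sm Q}=2$. This proves the
  first assertion.

  Let $z\in D_i$ be a cycle, where $i>t$, and consider a pair $(A,B)$
  whose block consists of $i$-dimensional faces. Then
  $\size A+\size B=N+2-i<2m$, so we may assume by symmetry that
  $\size A<m$. The faces $\face A{B-q}$ with $q\in B$ are thus inner.
  Let us sum their coefficients in $\partial z=0$. A face of $z$
  contributes $1$ to the sum if it is in the block, $2$ if it has the
  form $\face A{B-q-q'}$ with distinct $q,q'\in B$, and nothing
  otherwise. It follows that $z$ has an even number of faces in the
  block.
\end{proof}

\section{Constructing the chain map}
\label{sec:construction}

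Using Lemma~\ref{l:carrier}(i), fix a chain map $\lambda$ from $\XX$
to $\YY$ that commutes with $\tau$ and is carried by the carrier
$\Gamma$ of~\eqref{eq:carrier}. Since $\cd(H)\geq t$, it is defined on
all chains of $\cube V$ of dimension less than $t$. In higher
dimensions, we will work with the linear maps
$\psi:\,C_i(\cube V)\to D_i$ given by
\begin{equation*}
  \psi(F)=
  \begin{cases}
    \text{the image of $F$} & \text{if $F$ is flat,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation*}

\begin{theorem}\label{t:chain}
  The mapping $\psi$ has the following properties:
  \begin{enumerate}[label=(\roman*)]
  \item $\psi$ commutes with $\tau$.
  \item For every $c\in C_t(\cube V)$, the element $\psi(c)$ of $D_t$
    has a representative $c'\in C_t(\cube{[N]})$ such that
    $\partial c'=\lambda(\partial c)$.
  \item $\psi$ commutes with $\partial$.
  \end{enumerate}
\end{theorem}

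Part (i) holds because the definition of a flat face is symmetric.
Part (ii) follows by linearity from the next lemma.

\begin{lemma}\label{l:base}
  Let $F$ be a $t$-dimensional face of $\cube V$. If $F$ is flat with
  image $F'$, then $\lambda(\partial F)+\partial F'$ is a boundary in
  $\YY$, where $\partial F'$ is taken in $\cube{[N]}$. If $F$ is not
  flat, then $\lambda(\partial F)$ is a boundary in $\YY$.
\end{lemma}
\begin{proof}
  If $F$ belongs to $\XX$, then it is not flat and
  $\lambda(\partial F)=\partial\lambda(F)$. Assume then that
  $F=\face ST$ does not belong to $\XX$, and let $M$ be its free set.
  All facets of $F$ do belong to $\XX$. For each $x\in M$, we can
  therefore choose a hyperedge in $S+x$ and a hyperedge in $T+x$. Let
  $\alpha(x)$ and $\beta(x)$ be their respective values under
  $\varphi$. Then
  \begin{equation}\label{eq:cross}
    \alpha(x)\cap\beta(y)=\emptyset\qquad\text{whenever $x\neq y$.}
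  \end{equation}
  The proper faces of $F$ have the form $\face{S\cup X}{T\cup Y}$,
  where $X$ and $Y$ are disjoint subsets of $M$, not both empty. Set
  \begin{equation*}
    \Gamma'\face{S\cup X}{T\cup Y}=
    \Bigl\langle\,\bigcup_{x\in X}\alpha(x),\
    \bigcup_{y\in Y}\beta(y)\Bigr\rangle.
  \end{equation*}
  This is a carrier from the boundary complex of $F$ to $\YY$. Since
  $\Gamma(G)\subseteq\Gamma'(G)$ for each proper face $G$ of $F$, it
  carries the restriction of $\lambda$. We distinguish two cases.

  Suppose first that $\alpha(x_0)\cap\beta(x_0)=\emptyset$ for some
  $x_0\in M$. Then $F$ is not flat: a flat $t$-dimensional face has
  type $(1,1)$, and Lemma~\ref{l:unique} would place $\pi(x_0)$ in
  both of these sets. The cycle $\lambda(\partial F)$ lies in the
  subcomplex
  \begin{equation*}
    \UU=\bigcup_{x\in M}
    \bigl(\face{\alpha(x)}\emptyset\cup\face\emptyset{\beta(x)}\bigr)
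  \end{equation*}
  of $\YY$. The set $\alpha(x_0)$ is disjoint from every $\beta(x)$,
  so moving the coordinates in $\alpha(x_0)$ linearly to $1$ maps each
  face in this union into itself. This deforms $\UU$ onto the face
  $\face{\alpha(x_0)}\emptyset$. Thus $\UU$ is contractible, and
  $\lambda(\partial F)$ is a boundary in $\UU$.

  In the remaining case, we can choose
  $\pi(x)\in\alpha(x)\cap\beta(x)$ for each $x\in M$.
  By~\eqref{eq:cross}, $\pi(x)$ lies in neither $\alpha(y)$ nor
  $\beta(y)$ for $y\neq x$. Hence $\pi$ is injective, and the sets
  $\alpha(x)-\pi(x)$ and $\beta(x)-\pi(x)$ are $(m-1)$-subsets of
  $Z=[N]\sm\pi(M)$. Since $\size Z=2m-2$, the sets $\alpha(x)-\pi(x)$
  and $\beta(y)-\pi(y)$ are complementary in $Z$ whenever $x\neq y$.
  As $\size M\geq 3$, for any $x,x'\in M$ there is an element
  $y\in M$ different from both. It follows that there is a partition
  of $Z$ into $(m-1)$-sets $P$ and $Q$ with
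  \begin{equation*}
    \alpha(x)=P+\pi(x)\quad\text{and}\quad\beta(x)=Q+\pi(x)
    \qquad\text{for all $x\in M$.}
  \end{equation*}
  Thus, $F$ is flat with image $F'=\face PQ$. The assignment
  \begin{equation*}
    \face{S\cup X}{T\cup Y}\mapsto\face{P\cup\pi(X)}{Q\cup\pi(Y)}
  \end{equation*}
  is an isomorphism between the boundary complexes of $F$ and $F'$,
  and the induced chain map is carried by $\Gamma'$. By
  Lemma~\ref{l:carrier}(ii), $\lambda(\partial F)+\partial F'$ is a
  boundary in $\YY$.
\end{proof}

The following lemma is the key to part (iii).

\begin{lemma}\label{l:cancel}
  Let $F$ be a face of $\cube V$ that is not flat. If
  $\psi(\partial F)$ is balanced, then $\psi(\partial F)=0$.
\end{lemma}
\begin{proof}
  Write $\psi(\partial F)=z_L+z_R$, where $z_L$ is the sum of the
  images of the flat left facets of $F$, and $z_R$ is the
  corresponding sum for the right facets. By Lemma~\ref{l:same-side},
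  all flat left facets have one type, and so do all flat right facets.

  Suppose that there are flat facets on both sides and that the two
  types coincide. Applying Lemma~\ref{l:opposite} to every pair of
  such facets, we find that there is just one on each side and that
  their images are equal. Hence $z_L+z_R=0$.

  Otherwise, no block contains both a face of $z_L$ and a face of
  $z_R$, so each of $z_L$ and $z_R$ is balanced. By symmetry, it is
  enough to show that $z_L=0$. We go through the cases of
  Lemma~\ref{l:same-side}, using its notation. If $I$ is empty, or if
  (ii) holds, there is nothing to prove.

  If $\size I=1$, then $z_L$ is a single inner face $\face PQ$. For
  any distinct $p,q\in[N]\sm(P\cup Q)$, it belongs to the block of
  $(P+p,Q+q)$, so $z_L$ is not balanced.

  Finally, let (iii) hold with $I$ nonempty. Choose $x\in I$,
  $y\in M\sm I$ and $w\in M-x-y$, and set
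  \begin{equation*}
    A=P+\pi(x)+\pi(y),\qquad B=Q+\pi(w).
  \end{equation*}
  Since $\face{P+\pi(x)}Q$ is inner, $\size A,\size B\leq m$. The
  chain $z_L$ is the sum of the distinct faces $\face{P+\pi(x')}Q$
  with $x'\in I$. Such a face belongs to the block of $(A,B)$ if and
  only if $x'\in\Setx{x,y}$, that is, $x'=x$. Again, $z_L$ is not
  balanced, a contradiction.
\end{proof}

\begin{lemma}\label{l:chain}
  For every face $F$ of $\cube V$, we have
  $\psi(\partial F)=\partial\psi(F)$ in $D$.
\end{lemma}
\begin{proof}
  We use induction on the dimension $i$ of $F$. For $i\leq t$, both
  sides lie in $D_{i-1}=0$. For flat $F$, the equality follows from
  Observation~\ref{obs:facets}. Let $F$ be a face of dimension $i>t$
  that is not flat. By Lemma~\ref{l:cancel}, it suffices to show that
  $\psi(\partial F)$ is balanced.

  If $i=t+1$, apply Theorem~\ref{t:chain}(ii) to $c=\partial F$. The
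  representative $c'$ of $\psi(\partial F)$ satisfies
  $\partial c'=\lambda(\partial\partial F)=0$. Since the cube
  $\cube{[N]}$ is acyclic, $c'$ is a boundary, and hence
  $\psi(\partial F)$ is a boundary in $D_t$.

  If $i>t+1$, the induction hypothesis gives
  $\partial\psi(\partial F)=\psi(\partial\partial F)=0$, so
  $\psi(\partial F)$ is a cycle in $D_{i-1}$, where $i-1>t$. In both
  cases, it is balanced by Lemma~\ref{l:balanced}.
\end{proof}

Theorem~\ref{t:chain} is now proved, and we can derive the results
stated in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{t:general}]
  Let $c_0,c_1,\dots$ be the ladder of Lemma~\ref{l:fan}. Modulo $2$,
  the number of alternating standard pairs is the coefficient of
  $\face\emptyset\emptyset$ in $\psi(c_N)$. Suppose that this number
  is even. Then all the chains $\psi(c_i)$ lie in the subcomplex $E$
  of $D$ spanned by the inner faces other than
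  $\face\emptyset\emptyset$. None of these faces is fixed by $\tau$,
  and by parts (i) and (iii) of Theorem~\ref{t:chain},
  $\partial\psi(c_{i+1})=\theta\psi(c_i)$ for all $i$.
  Lemma~\ref{l:descent} implies that
  $\psi(c_t)\in\partial E_{t+1}+\theta E_t$.

  Let $c'$ be the representative of $\psi(c_t)$ given by
  Theorem~\ref{t:chain}(ii). Passing from $D$ back to the cube, we can
  write
  \begin{equation*}
    c'=\partial h'+\theta h+u,
  \end{equation*}
  where $h'\in C_{t+1}(\cube{[N]})$, $h\in C_t(\cube{[N]})$ and
  $u\in C_t(\YY)$. Since
  $\partial c'=\lambda(\partial c_t)=\theta\lambda(c_{t-1})$, taking
  boundaries yields
  \begin{equation*}
    \partial u=\theta\bigl(\lambda(c_{t-1})+\partial h\bigr).
  \end{equation*}
  All faces of $\cube{[N]}$ of dimension $t-1$ belong to $\YY$, so
  $\partial h$ is a cycle of $\YY$. Therefore,
  \begin{equation*}
    \lambda(c_0),\ \dots,\ \lambda(c_{t-2}),\quad
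    \lambda(c_{t-1})+\partial h,\quad u
  \end{equation*}
  is a ladder of length $t$ in $\YY$, contradicting Lemma~\ref{l:bu}.

  In particular, there is a standard pair $(S,T)$, with a bijection
  $\pi:\,M\to[N]$. Any edge of $KG(N,m)$ joins $\pi(X)$ to $\pi(Y)$
  for some disjoint $m$-subsets $X,Y$ of $M$. The hyperedges in
  $S\cup X$ and $T\cup Y$ that are mapped to $\pi(X)$ and $\pi(Y)$ are
  disjoint, and so they are adjacent in $KG(H)$. Thus $\varphi$ is
  surjective on edges, and hence also on vertices.
\end{proof}

Corollary~\ref{cor:critical} follows by composing a homomorphism to
$G$ with the inclusion of $G$ in $KG(n,k)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $H$ be the complete $k$-uniform hypergraph on $[n]$, so that
  $\cd(H)=n-2k+2=N-2m+2$. Let $(S,T)$ be a standard pair and let
  $M=[n]\sm(S\cup T)$. For $X\subseteq M$, the set $S\cup X$ contains
  a $k$-set if $\size X=m$, and by Lemma~\ref{l:unique}, it contains
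  none if $\size X=m-1$. Hence $\size S=k-m$, and similarly
  $\size T=k-m$. The standard pairs are therefore exactly the pairs
  described in Theorem~\ref{t:main}, and Theorem~\ref{t:general} gives
  all the assertions except the lower bound on their number.

  For this bound, order $[n]$ uniformly at random. Each standard pair
  is alternating with probability $1/\binom{2k-2m}{k-m}$, while by
  Theorem~\ref{t:general}, at least one of them is alternating in
  every order.
\end{proof}

We remark that for $m=1$, the lower bound is tight up to a factor of
$2k-1$. For the colouring $X\mapsto\min(X\cup\Setx t)$, the standard
pairs are the pairs of disjoint $(k-1)$-subsets of $\Setx{t,\dots,n}$,
and there are $(2k-1)\binom{2k-2}{k-1}$ of these.

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{t:general} suggests two problems.

First, Theorems~\ref{t:main} and~\ref{t:general} show that a set
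system of defect $t$ behaves much like a $t$-chromatic Kneser graph.
It would be interesting to know whether there is a direct reason for
this.

\begin{problem}
  If $\cd(H)\geq t\geq 3$, does $KG(2k+t-2,k)$ have a homomorphism to
  $KG(H)$ for all sufficiently large $k$?
\end{problem}

Second, one may allow the target to have a larger chromatic number.
Stahl's conjecture asserts that $KG(2k+d,k)$ maps to $KG(2m+d',m)$ if
and only if $d'\geq\lceil m/k\rceil d$; see van den Heuvel and
Xu~\cite{HX24} for an account of the known cases. Its range
$k<m\leq 2k$ would follow from a positive answer to the next question.

\begin{problem}
  Suppose that $\cd(H)=d+2$ and that $KG(H)$ has a homomorphism to
  $KG(2m+d',m)$, where $1\leq d\leq d'<2d$. Must $H$ have at least
  $2m+d$ vertices?
\end{problem}

Theorem~\ref{t:general} gives a positive answer for $d'=d$. Our
argument does not extend even to $d'=d+1$, because one spare colour
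already destroys the complementarity used in the proof of
Lemma~\ref{l:base}.

\end{document}
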